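# The Optimal $L^p$ Poincaré–Wirtinger Constant for Convex Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the best constant, in terms of the diameter, in the $L^p$ Poincaré inequality for functions with zero mean value on convex domains. It is the constant of an interval if and only if $p$ does not exceed a critical exponent, which lies strictly between $2$ and $4$ in every dimension $n\ge2$.

## 1. Introduction

This paper concerns the smallest constant $K_{n,p}$ for which the Poincaré–Wirtinger inequality
$$
\|u-u_\Omega\|_{L^p(\Omega)}\le K_{n,p}\operatorname{diam}(\Omega)\,\|\nabla u\|_{L^p(\Omega)},\qquad u\in W^{1,p}(\Omega), \tag{1.1}
$$
holds on every bounded, open, convex set $\Omega\subset\mathbb R^n$. Here $1\le p<\infty$ and $u_\Omega$ is the mean value of $u$. The dimension-free constant is $K_{\infty,p}:=\sup_nK_{n,p}$.

In one dimension $K_{1,p}=1/\pi_p$ (see, e.g., [8]), where
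$$
\pi_p:=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)},\qquad \pi_1:=2 .
$$
Payne and Weinberger [14] proved that $K_{n,2}=1/\pi$ (see also Bebendorf [3]), and Acosta and Durán [1] proved that $K_{n,1}=1/2$. For these two exponents, then, no convex set is worse than an interval. For the other exponents Chua and Wheeden [7] obtained explicit upper bounds, which are used in numerical analysis (see, e.g., [6]).

The closest sharp result is due to Esposito, Nitsch and Trombetti [9], Ferone, Nitsch and Trombetti [10], and Valtorta [16], and was recently refined in [2]. It states that
$$
\inf_{t\in\mathbb R}\|u-t\|_{L^p(\Omega)}\le\frac{\operatorname{diam}(\Omega)}{\pi_p}\,\|\nabla u\|_{L^p(\Omega)}. \tag{1.2}
$$
This is sometimes quoted as a statement about (1.1) (see, e.g., the abstract of [15]). As noted in [5], however, it corresponds to the constraint $\int_\Omega|u|^{p-2}u\,dx=0$ rather than $\int_\Omega u\,dx=0$. To pass from (1.2) to (1.1) one multiplies by the norm of the map $u\mapsto u-u_\Omega$ in $L^p$, which exceeds $1$ for $p\neq2$. As far as we know, the following questions have remained open for $n\ge2$ and $p\ne1,2$:

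- whether $K_{n,p}=1/\pi_p$,
- whether $K_{n,p}$ depends on the dimension,
- which convex sets are asymptotically extremal.

The answer depends on $p$.

**Theorem 1.1.** *For every $n\in\{2,3,\dots,\infty\}$ there is an exponent $p_n$ such that*
$$
K_{n,p}=\frac1{\pi_p}\quad\text{if }1\le p\le p_n,\qquad\qquad K_{n,p}>\frac1{\pi_p}\quad\text{if }p>p_n .
$$
*Moreover, $2<p_\infty\le\dots\le p_3\le p_2<4$ and $p_\infty=\lim_{n\to\infty}p_n<3$.*

In particular, for $1\le p\le2$ the best constant is $1/\pi_p$ in every dimension, and (1.2) remains true with the mean value in place of the optimal $t$. Above the critical exponent the interval is beaten by thin truncated cones, and these give the best constant for every $p$.

**Theorem 1.2.** *For $n\in\{2,3,\dots,\infty\}$ and $1\le p<\infty$,*
$$
K_{n,p}=\sup_{k\ge0}C_p(w_{n,k}). \tag{1.3}
$$
*The function $p\mapsto\pi_pK_{n,p}$ is nondecreasing, and it tends to $2n/(n+1)$ as $p\to\infty$.*

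Here $n/(n+1)$ is read as $1$ for $n=\infty$, and the weights are
$$
w_{n,k}(x):=\Big(1+\frac{kx}{n-1}\Big)^{n-1},\qquad w_{\infty,k}(x):=e^{kx},\qquad x\in[0,1].
$$
The number $C_p(w)$ is the best constant in the one-dimensional inequality
$$
\|u-u_w\|_{p,w}\le C_p(w)\|u'\|_{p,w},
$$
where the norms and the mean value $u_w$ are taken with respect to $w\,dx$.

The same exponent governs the weighted inequality.

**Corollary 1.3.** *Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, let $\omega>0$ be log-concave on $\Omega$, and let $1\le p\le p_\infty$. Then every Lipschitz function $u$ with $\int_\Omega u\,\omega\,dx=0$ satisfies*
$$
\int_\Omega|u|^p\omega\,dx\le\Big(\frac{\operatorname{diam}(\Omega)}{\pi_p}\Big)^p\int_\Omega|\nabla u|^p\omega\,dx .
$$
*For $p>p_\infty$ this fails for an exponential weight on an interval.*

The critical exponent has a heuristic explanation. Tilting the constant weight by a small amount $k$ raises the first nontrivial Neumann eigenvalue of the $p$-Laplacian by a quantity of order $k^2$. For $p\ne2$ it also moves the mean of the eigenfunction by a quantity of order $k$. The eigenfunction is a saddle point of the Rayleigh quotient, so forcing the mean back to zero lowers the quotient, again by order $k^2$. Proposition 4.10 computes the net coefficient $\gamma_n(p)$ of these two effects.

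We do not determine the exact value of $p_n$, and for $p>p_n$ we have no closed form for the supremum in (1.3). We conjecture that $p_n$ is the first zero of $\gamma_n$ in $(2,\infty)$.

As in [14, 1, 7, 9, 10], the proof begins with a reduction to weighted intervals. We then use the Prüfer angle of the $p$-Laplacian, as Valtorta [16] did for (1.2). The new difficulty is the Lagrange multiplier of the mean value constraint, which is absent from (1.2). It changes sign at $p=2$, and the two signs require different arguments.

Section 2 fixes the notation and Section 3 contains the reduction to one dimension. The weighted problem is studied in Section 4. The results stated above are proved in Section 5.

## 2. Preliminaries and Notation

For $1<p<\infty$ we write
$$
q:=\frac p{p-1},\qquad a:=\frac1p,\qquad b:=\frac1q=1-a,\qquad \varepsilon:=1-2a,\qquad \varphi(s):=|s|^{p-2}s .
$$
Thus $\varepsilon$ has the sign of $p-2$. Let
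$$
L_p:=2\int_0^1(1-s^p)^{-1/p}\,ds=(p-1)^{-1/p}\pi_p .
$$
The function $\sin_p:[-L_p/2,L_p/2]\to[-1,1]$ is the inverse of $z\mapsto\int_0^z(1-|s|^p)^{-1/p}ds$, and $\cos_p:=\sin_p'$. Then
$$
|\sin_p|^p+\cos_p^p=1,\qquad p\cos_p^p=p-1+(\sin_p\cos_p^{p-1})'. \tag{2.1}
$$

For $j=0,1,2$ define
$$
E_j(\theta):=\int_\theta^{L_p/2}\sin_p\cos_p^{j(p-1)},\qquad
I_j:=\int_{-L_p/2}^{L_p/2}\sin_p^2\cos_p^{j(p-1)},\qquad J_j:=\int_{-L_p/2}^{L_p/2}E_j .
$$
The functions $E_j$ are even, decrease on $[0,L_p/2]$, and vanish at $\pm L_p/2$. Integration by parts gives $J_j=\int\theta\sin_p\theta\,\cos_p^{j(p-1)}\theta\,d\theta$. By the substitution $s=\sin_p^p\theta$ and the strict concavity of $\sin_p$ on $[0,L_p/2]$,
$$
I_j=\frac2p\,\mathrm B\Big(\frac3p,\frac{j+1}q\Big),\qquad I_j<J_j\le\frac{L_p}2I_j, \tag{2.2}
$$
where $\mathrm B$ is the Beta function.

## 3. A Reduction to Weighted Intervals

For $n\in\{2,3,\dots,\infty\}$ let $\mathcal P_n$ be the class of compactly supported, $\frac1n$-concave probability measures $\nu$ on Euclidean spaces. This means that
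$$
\nu\big((1-\tau)A+\tau B\big)^{1/n}\ge(1-\tau)\nu(A)^{1/n}+\tau\nu(B)^{1/n}
$$
for $\tau\in[0,1]$ and compact sets $A,B$ of positive measure. For $n=\infty$ it means log-concavity. These classes increase with $n$. The class $\mathcal P_n$ contains the uniform measure on any convex body of $\mathbb R^n$, as well as the normalization of $w_{n,k}\,dx$ (see [4]).

We use the form of the Lovász–Simonovits localization lemma [13] proved by Fradelizi and Guédon [11].

**Theorem 3.1** ([11]). *Let $\nu\in\mathcal P_n$, and let $f_1,f_2$ be continuous functions with $\int f_i\,d\nu\ge0$. Then there is a probability measure $\tilde\nu$ on $\operatorname{supp}\nu$ with $\int f_i\,d\tilde\nu\ge0$, $i=1,2$, which is either a Dirac mass or is carried by a segment. In the second case it has a density $\psi$ on the segment such that $\psi^{1/(n-1)}$ is affine ($\log\psi$ is affine if $n=\infty$).*

**Proposition 3.2.** *Let $1\le p<\infty$, let $M:=\sup_{k\ge0}C_p(w_{n,k})$, and let $\nu\in\mathcal P_n$ have support of diameter $D$. Then every $C^1$ function $u$ satisfies*
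$$
\Big\|u-\int u\,d\nu\Big\|_{L^p(\nu)}\le MD\,\|\nabla u\|_{L^p(\nu)} . \tag{3.1}
$$
*Consequently (1.3) holds, and $K_{n,p}$ is nondecreasing in $n$.*

*Proof.* **Step 1: The inequality.** The weights are nondecreasing, so $\|u-u(1)\|_{p,w}\le\|u'\|_{p,w}$ and $M\le2$. Inequality (3.1) holds for the measures $\tilde\nu$ of Theorem 3.1. This is trivial for Dirac masses. For segments it follows by scaling and reflection, letting $k\to\infty$ if the density vanishes at an endpoint.

Suppose that (3.1) fails for $\nu$ and $u$, with $\int u\,d\nu=0$. For some $\delta>0$ the function
$$
G:=|u|^p-(MD)^p|\nabla u|^p-\delta
$$
has nonnegative integral. Theorem 3.1, applied to $G\pm ju$ with $j\in\mathbb N$, gives measures $\nu_j$ such that
$$
\int G\,d\nu_j\ge j|c_j|,\qquad c_j:=\int u\,d\nu_j .
$$
Since $G$ is bounded on $\operatorname{supp}\nu$, we have $c_j\to0$. But (3.1) for $\nu_j$ yields $\int(|u|^p-|u-c_j|^p)\,d\nu_j\ge\delta$, a contradiction.

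**Step 2: Sharpness.** Let $n<\infty$. By Step 1 and the density of smooth functions, $K_{n,p}\le M$. The truncated cones
$$
\Big\{(x_1,x')\in\mathbb R^n:\ 0<x_1<1,\ |x'|<\delta\Big(1+\frac{kx_1}{n-1}\Big)\Big\}
$$
have diameter tending to $1$ as $\delta\to0$. Testing (1.1) with functions of $x_1$ gives $K_{n,p}\ge C_p(w_{n,k})$. This proves (1.3) for finite $n$.

Since the classes $\mathcal P_n$ increase, Step 1 also gives $K_{n,p}\le K_{n+1,p}\le\sup_kC_p(w_{\infty,k})$. Finally, $w_{n,k}\to w_{\infty,k}$ uniformly, so $C_p(w_{\infty,k})\le\sup_nK_{n,p}$. ∎

## 4. A Weighted 1D Problem

In this section $1<p<\infty$, $n\in\{2,3,\dots,\infty\}$ is fixed, and $w=w_{n,k}$.

### 4.1. Extremal Functions

By compactness, $\lambda:=C_p(w)^{-p}$ is the minimum of $\|u'\|_{p,w}^p/\|u\|_{p,w}^p$ over all $u\ne0$ with $u_w=0$. A minimizer with $\max|u|=1$ will be called an *extremal*. For an extremal, $y:=\varphi(u')$ is of class $C^1$ and
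$$
(wy)'=-\lambda w\,(\varphi(u)-\mu),\qquad y(0)=y(1)=0,\qquad \mu:=\varphi(u)_w . \tag{4.1}
$$

**Lemma 4.1.** *The map $(p,k)\mapsto C_p(w_{n,k})$ is continuous on $(1,\infty)\times[0,\infty)$. If $(p_j,k_j)\to(p,k)$ and $u_j$ are corresponding extremals, then along a subsequence $u_j\to u$ and $y_j\to y$ in $C^1$, where $u$ is an extremal for $(p,k)$.*

*Proof.* Testing with a fixed extremal for $(p,k)$, minus its mean, gives $\limsup\lambda_j\le\lambda$. By (4.1) the $y_j$ are bounded in $C^1$. Along a subsequence, therefore, $y_j$, $u_j'$ and $u_j$ converge uniformly, $\lambda_j$ converges, and $y_j'$ converges uniformly by (4.1). The limit $u$ has zero mean, $\max|u|=1$, and Rayleigh quotient $\lim\lambda_j$. Hence $\lim\lambda_j=\lambda$ and $u$ is an extremal. ∎

For $k_0\ge0$ set
$$
M_p(k_0):=\max_{0\le k\le k_0}C_p(w_{n,k}).
$$
By Lemma 4.1 this is a continuous function of $p$.

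**Lemma 4.2.** *If $w$ attains $M_p(k_0)$, then for every extremal $y$ has no zero in $(0,1)$.*

*Proof.* Suppose that $y(x_0)=0$ with $0<x_0<1$, and let $I$ be $(0,x_0)$ or $(x_0,1)$. After rescaling to unit length, $w|_I$ is a multiple of some $w_{n,k'}$ with $k'\le k$. Hence the best constant on $I$ is at most $|I|\,\lambda^{-1/p}$.

Let $u_I$ be the weighted mean of $u$ on $I$. Multiplying (4.1) by $u-u_I$, we get
$$
\int_I|u'|^pw=\lambda\int_I\varphi(u)(u-u_I)\,w\le|I|\,\lambda^{1/q}\Big(\int_I|u|^pw\Big)^{1/q}\Big(\int_I|u'|^pw\Big)^{1/p}.
$$
Thus $\int_I|u'|^pw\le|I|^q\lambda\int_I|u|^pw$. Adding the two inequalities contradicts the definition of $\lambda$. ∎

Take an extremal with $y>0$ in $(0,1)$, and dilate $[0,1]$ to the interval $[0,L]$ for which $\lambda$ becomes $p-1$. We call the result a *profile*, and keep the names $u$, $w$ and $y=\varphi(u')$. Then
$$
\pi_pC_p(w_{n,k})=L_p/L . \tag{4.2}
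$$
The function $\kappa:=w'/w$ satisfies
$$
\kappa\ge0,\qquad \kappa(0)=k/L,\qquad \kappa'=-\kappa^2/(n-1),
$$
where $1/(n-1):=0$ for $n=\infty$. With $g:=y^{1/(p-1)}$ and $\sigma:=-(p-1)\mu$, a profile solves
$$
u'=g,\qquad y'=-(p-1)\varphi(u)-(\kappa y+\sigma),\qquad y(0)=y(L)=0,\qquad\int_0^Luw\,dx=0 . \tag{4.3}
$$
In particular $u(0)<0<u(L)$, so the curve $(u,y)$ avoids the origin.

On the half plane $\{y\ge0\}$ minus the origin, define
$$
h:=|u|^p+g^p,\qquad r:=h^{1/p},\qquad t:=\frac{|u|^p}h,\qquad m:=1-t,\qquad\theta:=\sin_p^{-1}(u/r),
$$
and let $\mathcal L:=g\,\partial_u-(p-1)\varphi(u)\,\partial_y$. Direct differentiation gives
$$
\begin{aligned}
&\mathcal Lh=0,\qquad \mathcal Lt=p\operatorname{sgn}(u)\,t^bm^a,\qquad\mathcal L\theta=1,\\
&yh_y=qmh,\qquad yt_y=-qtm,\qquad\theta_y=-\frac u{(p-1)h}.
\end{aligned}\tag{4.4}
$$
Hence, along a profile,
$$
h'=-qg\,(\kappa y+\sigma),\qquad\theta'=1+\rho,\qquad \rho:=\frac{u\,(\kappa y+\sigma)}{(p-1)h}. \tag{4.5}
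$$

**Lemma 4.3.** *Let $\xi(u,y)$ be continuous away from the origin, zero for $y=0$, and of class $C^1$ where $u\ne0$ and $y>0$. If $\mathcal L\xi$ and $\xi_y$ are bounded along a profile, then for every $\chi\in C^1([0,L])$,*
$$
\int_0^L\chi\,\mathcal L\xi\,w\,dx=\int_0^L\big[\chi\kappa\,(y\xi_y-\xi)+\chi\sigma\xi_y-\chi'\xi\big]w\,dx .
$$

*Proof.* By (4.3), $(\chi w\xi)'=\chi'w\xi+\chi w\,[\kappa\xi+\mathcal L\xi-(\kappa y+\sigma)\xi_y]$. Integrate over $[0,L]$. ∎

For a continuous function $S\ge0$ on $[0,1]$ define
$$
\eta:=a\,h^a\int_t^1s^{-\varepsilon}(1-s)^{-a}S(s)\,ds . \tag{4.6}
$$
For $S\equiv1$ this is $\eta=rE_0(\theta)$.

**Lemma 4.4.** *The function $\eta$ satisfies the hypotheses of Lemma 4.3, with $\mathcal L\eta=-uS(t)$, $\eta_y\ge0$, and*
$$
\frac{y\eta_y-\eta}{qa\,h^a}=\int_t^1s^{-\varepsilon}(1-s)^{-a}\Big[t\Big(a+\frac\varepsilon s\Big)\big(S(t)-S(s)\big)-\varepsilon\Big(1-\frac ts\Big)S(s)\Big]ds . \tag{4.7}
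$$
*For every profile, $\sigma\le0$ if $p\le2$, $\sigma\ge0$ if $p\ge2$, and $\sigma=0$ if $k=0$.*

*Proof.* By (4.4), $\mathcal L\eta=-uS(t)$ and
$$
y\eta_y=qa\,h^a\Big[am\int_t^1s^{-\varepsilon}(1-s)^{-a}S(s)\,ds+t^{1-\varepsilon}m^bS(t)\Big].
$$
Since $y=(hm)^b$, the derivative $\eta_y$ is nonnegative and locally bounded away from the origin. Formula (4.7) follows from $b-am=\varepsilon+at$ and
$$
t^{-\varepsilon}m^b=\int_t^1\Big(a+\frac\varepsilon s\Big)s^{-\varepsilon}(1-s)^{-a}\,ds .
$$

Now take $S\equiv1$. Since $u$ has zero mean, Lemma 4.3 with $\chi=1$ gives
$$
\sigma\int_0^L\eta_y\,w\,dx=\int_0^L\kappa\,(\eta-y\eta_y)\,w\,dx . \tag{4.8}
$$
Here $\eta_y>0$, and $\eta-y\eta_y$ has the sign of $\varepsilon$ by (4.7). ∎

**Lemma 4.5.** *Every profile satisfies*
$$
L-L_p=\int_0^L\rho^2\,dx-\frac1{p-1}\int_0^L\kappa'E_1(\theta)\,dx+\sigma\int_0^LE_0(\theta)\,r^{-p}r'\,dx . \tag{4.9}
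$$

*Proof.* The angle $\theta$ goes from $-L_p/2$ to $L_p/2$. By (4.5),
$$
L-L_p=-\int_0^L\rho\,dx=\int_0^L\rho^2\,dx-\int_0^L\rho\,\theta'\,dx .
$$
Moreover $-(p-1)\rho\,\theta'=\kappa\,(E_1(\theta))'+\sigma r^{1-p}(E_0(\theta))'$. Integrate by parts. ∎

For $k=0$, Lemmas 4.2, 4.4 and 4.5 show that the profile is $\sin_p(x-L_p/2)$, and we recover $C_p(1)=1/\pi_p$.

### 4.2. The Case $p<2$

**Theorem 4.6.** *If $1<p<2$, then $C_p(w_{\infty,k})\le1/\pi_p$ for all $k\ge0$.*

*Proof.* By Lemma 4.2 and (4.2), it suffices to prove $L\ge L_p$ for a profile with constant $\kappa>0$. Recall that $\sigma\le0$.

Put $A:=-u(0)$, $B:=u(L)$ and $f:=\kappa y+\sigma$. For $s\ge0$, a subscript $\pm$ denotes the value of a function at the point where $u=\pm s$. On $[0,\min\{A,B\}]$ let
$$
\Delta(s):=h_+(s)-h_-(s)=g_+(s)^p-g_-(s)^p .
$$
Then $\Delta(0)=0$, and $\Delta'=-q(f_++f_-)$ by (4.5). Steps 1 and 2 show that $\Delta\le0$.

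**Step 1:** Suppose that $\Delta>0$ somewhere, and let $s_0:=\inf\{\Delta>0\}$. We claim that $\Delta>0$ on $(s_0,\min\{A,B\}]$.

By (4.3), the absolutely continuous function $e^{\kappa x}y'$ has derivative $-(p-1)e^{\kappa x}(\varphi(u))'<0$. So $y$ increases strictly up to a single peak and then decreases strictly. Since $\Delta(s_0)=0$ and $\Delta'(s_0)\ge0$, we have
$$
y_+(s_0)=y_-(s_0),\qquad f_+(s_0)=f_-(s_0)\le0 .
$$

If $s_0>0$, the peak lies between the points where $u=\pm s_0$. Hence $f_\pm(s)<0$ for $s>s_0$.

If $s_0=0$, then $y'=-f\ge0$ where $u=0$, so the peak is at a point with $u\ge0$. At the peak $f=-(p-1)\varphi(u)\le0$, and therefore $f<0$ at all other points.

In both cases $\Delta'>0$ for $s>s_0$, which proves the claim. In particular $y_+>0$ at $\min\{A,B\}$, so $A<B$.

**Step 2:** We derive a contradiction with the constraint. Let
$$
T(s):=\int_{\{|u|>s\}}\varphi(u)\,w\,dx .
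$$
Integrating $(wy)'=-w\,((p-1)\varphi(u)+\sigma)$ over $\{|u|>s\}$ gives
$$
(p-1)T(s)=w_+y_+-w_-y_--\sigma\int_{\{|u|>s\}}w\,dx,
$$
where $w_-y_-:=0$ for $s\ge A$. Since $w_+\ge w_-$ and $\sigma\le0$, Step 1 shows that $T>0$ on $(s_0,B)$.

On $(0,s_0)$ we have $g_+\le g_-$, and so for $s<s_0$,
$$
T(s)=T(s_0)+\int_s^{s_0}\tau^{p-1}\Big(\frac{w_+}{g_+}-\frac{w_-}{g_-}\Big)d\tau\ge0 .
$$
Writing $u=\varphi(u)|u|^{2-p}$ and using Fubini's theorem, we obtain
$$
\int_0^Luw\,dx=(2-p)\int_0^Bs^{1-p}T(s)\,ds>0,
$$
contrary to (4.3). Hence $\Delta\le0$. This also forces $B\le A$, since otherwise $\Delta(A)>0$.

**Step 3:** We determine the sign of the last term in (4.9). In the $(u,r)$ plane let $F(u,r):=E_0(\theta)r^{-p}$ for $r\ge|u|$. This function is continuous away from the origin, even in $u$, and zero for $r=|u|$. For $u>0$ the derivative $F_u$ is negative and locally integrable.

Extend $r_+$ to $[B,A]$ by $r_+(s):=s$. Then $r_+\le r_-$ on $[0,A]$, with equality at both ends. Reflecting the part of the curve where $u<0$ and applying Green's formula, we get
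$$
\int_0^LE_0(\theta)r^{-p}r'\,dx=\int_0^A\int_{r_+(s)}^{r_-(s)}F_u(s,r)\,dr\,ds\le0 .
$$
Since $\sigma\le0$ and $\kappa'=0$, (4.9) gives $L\ge L_p$. ∎

### 4.3. Monotonicity in $p$ for $p\ge2$

**Theorem 4.7.** *For every $k_0\ge0$ the function $p\mapsto\pi_pM_p(k_0)$ is nondecreasing on $[2,\infty)$.*

The proof writes the derivative in $p$ of the normalized Rayleigh quotient as an integral to which Lemma 4.3 applies. We first construct and estimate the auxiliary function that this requires. In this subsection $p\ge2$, so that $a\le\frac12\le b$ and $0\le\varepsilon<1$.

Parametrize $t\in(0,1)$ by $\ell:=\log(m/t)\in\mathbb R$. A dot denotes $d/d\ell$, so that $\dot t=-tm$ and $\dot m=tm$. Define
$$
c:=q+\pi\cot(\pi a),\qquad X(\ell):=a\int_{-\infty}^\ell\frac{e^{(1+b)\tau}}{(1+e^\tau)^2}\,(c-\tau)\,d\tau,\qquad Z:=\frac X{t^am^b},
$$
and
$$
Q:=q\dot Z,\qquad S:=\log t+Z+Q .
$$
Since $\dot X=a\,t^am^{1+b}(c-\ell)$, we have
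$$
\dot Z=(m-b)Z+am(c-\ell). \tag{4.10}
$$

**Lemma 4.8.** *As functions of $t$, $Q$ and $S$ are continuous and nonincreasing on $[0,1]$, and*
$$
Q(t)\ge q\,(1-\sqrt t),\qquad 0\le S(t)\le4a\,(1-t)^a .
$$

*Proof.* **Step 1: Limits.** Take the logarithmic derivative at $\beta=b$ of
$$
\int_0^\infty\frac{v^\beta}{(1+v)^2}\,dv=\frac{\pi\beta}{\sin\pi\beta}.
$$
It equals $c$, which shows that $X(+\infty)=0$. As $X$ first increases and then decreases, $Z>0$.

Put
$$
U:=Z-\ell+c-p,\qquad W:=1-\dot Z=-\dot U .
$$
As $\ell\to-\infty$ we have $Z=O(|\ell|e^\ell)$, so $U\to\infty$ and, by (4.10), $W\to1$. As $\ell\to+\infty$, writing $X$ as an integral over $(\ell,\infty)$ gives
$$
X=e^{-a\ell}\big(\ell-c+p+O(\ell e^{-\ell})\big),
$$
so $U\to0$. Equation (4.10) and its derivative can be written as
$$
W=t+btZ-amU,\qquad \ddot Z=-\dot W=amU+bW-bt=a^2mU+b^2tZ . \tag{4.11}
$$
In particular $W\to0$ as $\ell\to+\infty$.

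**Step 2: Monotonicity.** By (4.11), $\ddot U=amU-b\dot U-bt$. Hence $U$ has no negative minimum, and $U\ge0$. It follows from (4.11) that $\ddot Z>0$ and
$$
\dot S=-m+\dot Z+q\ddot Z=qa\,mU\ge0 .
$$
So $Q$ and $S$ are nonincreasing in $t$. By Step 1 both vanish at $t=1$, and their values at $t=0$ are $q$ and
$$
S(0)=\frac1a-\pi\cot(\pi a)=\sum_{j\ge1}\frac{2a}{j^2-a^2}\le4a .
$$
The last inequality holds because $S(0)/a$ increases with $a$ and equals $4$ at $a=\frac12$.

**Step 3: The bound on $Q$.** Differentiating (4.11) and eliminating $U$, we find
$$
\mathcal AW:=\ddot W+(m-a)\dot W-(am+bt)W=-bt .
$$
The function $W_0:=t\log(1/t)/m$ has the same limits as $W$. It satisfies $\dot W_0=t-W_0$ and $W_0\le\sqrt t\le1$. Therefore
$$
\mathcal AW_0=-(1+a)t+2atW_0\le-bt .
$$
By the maximum principle $W\le W_0\le\sqrt t$, which is the bound on $Q=q(1-W)$.

**Step 4: The bound on $S$.** It suffices to show that $S$ is a convex function of $m^a$. We have $dS/d(m^a)=q\,m^bU/t$, and the $\ell$-derivative of this quantity has the sign of
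$$
Y:=(1-at)U-W .
$$
By (4.11),
$$
\dot Y=amY+t\,\big(a(1+a)\,mU-b\big).
$$
At a point where $Y\le0$, Step 3 gives
$$
mU\le\frac{m\sqrt t}{1-t/2}\le\frac{1-t^2}{2-t}<\frac23 .
$$
Since $a(1+a)\le\frac34$ and $b\ge\frac12$, we get $\dot Y<0$ at every such point. But $Y\to0$ as $\ell\to+\infty$, so no such point exists. ∎

Let $\eta$ be given by (4.6) with this function $S$, and define
$$
\Psi:=a\,h\int_t^1\psi(s)\,ds,\qquad\psi(s):=s^{-\varepsilon}(1-s)^\varepsilon Q(s).
$$
By (4.4),
$$
\mathcal L\Psi=-uy\,Q(t),\qquad\Psi_y=qa\,h^am^a\Big(\int_t^1\psi(s)\,ds+t\psi(t)\Big). \tag{4.12}
$$
Thus $\Psi$ also satisfies the hypotheses of Lemma 4.3.

**Lemma 4.9.** *We have $y\Psi_y-\Psi\ge0$ and $\Psi_y+y\eta_y-\eta\ge0$.*

*Proof.* The function $\psi$ is nonincreasing, so $\int_t^1\psi\le m\psi(t)$. By (4.12) this gives $y\Psi_y\ge q\Psi\ge\Psi$.

For the second inequality we use (4.7), (4.12) and Lemma 4.8, together with $4ab=1-\varepsilon^2$ and $m^a(1-s)^\varepsilon\ge1-s$ for $s\ge t$. Setting $\psi_0(s):=s^{-\varepsilon}(1-s)(1-\sqrt s)$, we obtain
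$$
\frac{\Psi_y+y\eta_y-\eta}{q^2a\,h^a}\ge G(t):=\int_t^1\psi_0\,ds+t\psi_0(t)-\varepsilon(1-\varepsilon^2)\int_t^1\Big(1-\frac ts\Big)s^{-\varepsilon}ds .
$$
Since $G(1)=0$, differentiation shows that
$$
G(t)=\int_t^1s^{-\varepsilon}(1-\sqrt s)\,\beta(\sqrt s)\,ds,\qquad
\beta(z):=\varepsilon+\frac z2+\Big(\frac32-\varepsilon\Big)z^2-(1-\varepsilon^2)\frac{1-z^{2\varepsilon}}{1-z}.
$$
If a nondecreasing function has nonnegative integral over $(0,1)$ against a positive weight, then the same is true over every $(t,1)$. We use this in two cases.

**Case 1: $0\le\varepsilon\le\frac12$.** Here $z^{2\varepsilon}$ is concave, so $\beta$ is increasing. Moreover
$$
G(0^+)=\frac{7-4\varepsilon}{(1-\varepsilon)(2-\varepsilon)(3-2\varepsilon)(5-2\varepsilon)}-\varepsilon(1+\varepsilon).
$$
We have the elementary bounds
$$
(2-\varepsilon)(3-2\varepsilon)\le\frac{(7-4\varepsilon)^2}8,\qquad(1+\varepsilon)(7-4\varepsilon)\le\frac{121}{16},\qquad\varepsilon(1-\varepsilon)(5-2\varepsilon)\le\frac{65}{64}.
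$$
For the last one, put $\varepsilon=\frac12-d$, so that its left side is $1+\frac d2-4d^2-2d^3$. As $\frac{121}{16}\cdot\frac{65}{64}<8$, these bounds give $G(0^+)>0$. Hence $G\ge0$.

**Case 2: $\frac12\le\varepsilon<1$.** Here $(1-z^{2\varepsilon})/(1-z)\le2\varepsilon$, and
$$
\varepsilon-2\varepsilon(1-\varepsilon^2)+\frac{1-\varepsilon}2=2\Big(\varepsilon-\frac12\Big)^2(1+\varepsilon)\ge0 .
$$
With $\delta:=2-2\varepsilon$ it follows that
$$
\beta(z)\ge\beta_0(z):=-\frac\delta4+\frac z2+\frac{1+\delta}2z^2 .
$$
The function $\beta_0$ is increasing. In the variable $z=\sqrt s$ the weight is $2z^{\delta-1}(1-z)\,dz$, and the mean of $\beta_0$ with respect to it is
$$
-\frac\delta4+\frac\delta{2(\delta+2)}+\frac{\delta(\delta+1)^2}{2(\delta+2)(\delta+3)}=\frac{\delta\,(\delta^2+\delta+2)}{4(\delta+2)(\delta+3)}>0 .
$$
Again $G\ge0$. ∎

*Proof of Theorem 4.7.* **Step 1: The derivative in $p$.** Fix $p\ge2$. By Lemma 4.2 there is a profile whose weight attains $M_p(k_0)$. For exponents $s$ near $p$ let
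$$
\Phi(s):=\log\frac{\pi_s\|u\|_{s,w}}{L\,\|u'\|_{s,w}} .
$$
The constraint does not depend on the exponent, so $\Phi(s)\le\log(\pi_sM_s(k_0))$, with equality at $s=p$. A continuous function whose lower right Dini derivatives are all nonnegative is nondecreasing. It therefore suffices to show that $\Phi'(p)\ge0$.

Let $N:=\int_0^Lg^pw\,dx=(p-1)\int_0^L|u|^pw\,dx$. Differentiation gives
$$
p^2N\,\Phi'(p)=\int_0^LH\,w\,dx,\qquad H:=(p-1)|u|^p\log|u|^p-g^p\log g^p+(c-p)\,g^p .
$$

**Step 2: A primitive of $H$.** On the half plane, $\ell=\log(g^p/|u|^p)$. Define
$$
\xi:=uy\,\big(\log|u|^p+Z(\ell)\big)=uy\,(\log h+S-Q).
$$
We have
$$
\mathcal L(uy)=g^p-(p-1)|u|^p=ph\,(m-b),\qquad uy\,\mathcal L\ell=-ph,\qquad y\ell_y=q .
$$
Together with (4.10), these give
$$
\mathcal L\xi=-H,\qquad\xi_y=u\,(\log h+S),\qquad y\xi_y-\xi=uyQ .
$$
By Lemma 4.3,
$$
\int_0^LHw\,dx=-\int_0^L\kappa\,uyQ\,w\,dx-\sigma\int_0^LuS\,w\,dx-\sigma\int_0^Lu\log h\;w\,dx .
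$$

**Step 3: The sign.** Since $\sigma\ge0$, $h$ is nonincreasing along the profile by (4.5). If $h_0$ is its value where $u=0$, then
$$
\int_0^Lu\log h\;w\,dx=\int_0^Lu\log(h/h_0)\,w\,dx\le0 .
$$
The other two terms are $\int\kappa\,\mathcal L\Psi\,w\,dx$ and $\sigma\int\mathcal L\eta\,w\,dx$. Applying Lemma 4.3 with $\chi=\kappa$ and $\chi=1$, respectively, we obtain
$$
\int_0^LHw\,dx\ge\int_0^L\Big[-\kappa'\Psi+\kappa^2(y\Psi_y-\Psi)+\kappa\sigma\,(\Psi_y+y\eta_y-\eta)+\sigma^2\eta_y\Big]w\,dx .
$$
All four terms are nonnegative, by $\kappa'\le0$ and Lemmas 4.4 and 4.9. ∎

### 4.4. Second-Order Expansion at the Constant Weight

Define
$$
\gamma_n(p):=\frac{I_2}{(p-1)^2}+\frac{J_1}{(n-1)(p-1)}-\frac{p\,R^2}{4I_0},\qquad R:=\frac{p-1}pJ_0-\frac{p+1}{p(p-1)}I_1 . \tag{4.13}
$$

**Proposition 4.10.** *If $s_j\to p\in(1,\infty)$ and $k_j\to0^+$, then*
$$
\frac{1-\pi_{s_j}C_{s_j}(w_{n,k_j})}{k_j^2}\longrightarrow\frac{\gamma_n(p)}{L_p^3}.
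$$

*Proof.* **Step 1: Convergence of profiles.** By Lemma 4.1, up to signs the extremals converge to the increasing extremal for $(p,0)$, and $y_j\to y$ in $C^1$. The limit satisfies $y>0$ in $(0,1)$ and $y'\ne0$ at both ends. Hence $y_j>0$ in $(0,1)$ for large $j$, and we obtain profiles.

We drop the index $j$ and write $\kappa_0:=k/L$. Then $L\to L_p$ and, uniformly,
$$
r\to1,\qquad\theta-x\to-L_p/2,\qquad\kappa/\kappa_0\to1,\qquad\kappa'/\kappa_0^2\to-1/(n-1).
$$
Integration by parts and (2.1) give, with integrals over $(-L_p/2,L_p/2)$,
$$
\int E_0\cos_p=I_0,\qquad\int E_0\cos_p^p=\frac{(p-1)J_0+I_1}p=:V .
$$

**Step 2: The multiplier.** For $\eta=rE_0(\theta)$ we have $(p-1)\eta_y=E_0g+u^2$ on $\{r=1\}$. Hence (4.8) yields
$$
\frac\sigma{\kappa_0}\longrightarrow\sigma_0:=\frac{J_0-(V+I_1)/(p-1)}{2I_0/(p-1)}=\frac{(p-1)R}{2I_0}.
$$

**Step 3: The length.** By (4.5), $r'=-rg\,(\kappa y+\sigma)/((p-1)h)$. Dividing (4.9) by $\kappa_0^2$, we get
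$$
\frac{L-L_p}{\kappa_0^2}\longrightarrow\frac{I_2+2\sigma_0I_1+\sigma_0^2I_0}{(p-1)^2}+\frac{J_1}{(n-1)(p-1)}-\frac{\sigma_0\,(V+\sigma_0I_0)}{p-1}.
$$
The terms linear in $\sigma_0$ add up to $-R^2/(2I_0)$, and the quadratic ones to $(2-p)R^2/(4I_0)$. So the limit is $\gamma_n(p)$, and (4.2) concludes the proof. ∎

**Lemma 4.11.** *We have $\gamma_\infty(2)>0$, $\gamma_\infty(3)<0$ and $\gamma_2(4)<0$.*

*Proof.* For $p=2$ we have $J_0=2$ and $I_1=\frac23$. So $R=0$ and $\gamma_\infty(2)=\pi/8$.

For $p=3$, (2.2) gives $I_0=1$, $I_1=\frac12$, $I_2=\frac13$ and $J_0>1$. Hence $R>\frac13$ and
$$
\gamma_\infty(3)=\frac1{12}-\frac34R^2<0 .
$$

For $p=4$, (2.2) and $\Gamma(3/4)=1.2254\ldots$ give
$$
I_0=\frac{\Gamma(3/4)^2}{\sqrt\pi}\in(0.847,0.848),\qquad I_1=\frac{2\sqrt2}5I_0<0.48,\qquad I_2=\frac{5\sqrt2\,\pi}{64}<0.348 .
$$
Also $L_4/2=\pi/(2\sqrt2)<1.111$. By (2.2), $J_1<0.534$ and $R>\frac34I_0-\frac5{12}I_1>0.435$. Therefore
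$$
\gamma_2(4)=\frac{I_2}9+\frac{J_1}3-\frac{R^2}{I_0}<0.039+0.178-0.223<0 . \qquad∎
$$

## 5. Proofs of the Main Results

*Proof of Theorem 1.2.* Formula (1.3) is contained in Proposition 3.2. Taking $k=0$ gives $\pi_pK_{n,p}\ge1$.

For $1<p<2$, Theorem 4.6 and $K_{n,p}\le K_{\infty,p}$ give $\pi_pK_{n,p}=1$. This extends to $p=1$ and $p=2$ by passing to the limit in (1.1) for smooth $u$. On $[2,\infty)$ the function
$$
\pi_pK_{n,p}=\sup_{k_0\ge0}\pi_pM_p(k_0)
$$
is nondecreasing by Theorem 4.7.

It remains to find the limit as $p\to\infty$. Note that $\pi_p\to2$. The barycenter $\bar x$ of $w=w_{n,k}$ lies in $[\frac12,\frac n{n+1}]$ and tends to $\frac n{n+1}$ as $k\to\infty$. The test function $u(x)=x$ gives $\liminf_{p\to\infty}C_p(w)\ge\bar x$. So the limit is at least $2n/(n+1)$.

Conversely, $w\ge1$, so $|u(x)-u(z)|\le|x-z|^{1/q}\|u'\|_{p,w}$. Averaging in $z$ and using Jensen's inequality, we get
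$$
|u(x)-u_w|\le\bar x^{1/q}\|u'\|_{p,w}.
$$
As $w\le e^{k}$, it follows that $M_p(k_0)\le e^{k_0/p}\big(\frac n{n+1}\big)^{1/q}$. Letting $p\to\infty$ and using Theorem 4.7, we conclude that $\pi_pM_p(k_0)\le2n/(n+1)$ for all $p\ge2$ and all $k_0$. ∎

*Proof of Theorem 1.1.* **Step 1: Existence and upper bounds.** By (1.3) and Lemma 4.1, $\pi_pK_{n,p}$ is lower semicontinuous in $p\in(1,\infty)$. It is nondecreasing and equals $1$ on $[1,2]$. By Proposition 4.10 and Lemma 4.11,
$$
\pi_4K_{n,4}\ge\pi_4K_{2,4}>1,\qquad\pi_3K_{\infty,3}>1 .
$$
Hence $\{p:\pi_pK_{n,p}=1\}$ is a closed interval $[1,p_n]$, with $2\le p_n<4$ and $p_\infty<3$. Since $K_{n,p}$ increases to $K_{\infty,p}$, the exponents $p_n$ decrease to $p_\infty$.

**Step 2: $p_\infty>2$.** Otherwise there are $s_j\downarrow2$ and $k_j>0$ with $\pi_{s_j}C_{s_j}(w_{\infty,k_j})>1$.

For $w=e^{kx}$ and $v:=u-u(1)$, integration by parts gives
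$$
k\|v\|_{p,w}^p\le p\|v\|_{p,w}^{p-1}\|u'\|_{p,w}.
$$
Thus $C_p(w_{\infty,k})\le2p/k$, and along a subsequence $k_j\to k<\infty$. For $p=2$ the problem is linear, and
$$
C_2(w_{\infty,k})=(\pi^2+k^2/4)^{-1/2}.
$$
Lemma 4.1 then forces $k=0$. By Proposition 4.10 this implies $\gamma_\infty(2)\le0$, which contradicts Lemma 4.11. ∎

*Proof of Corollary 1.3.* The normalization of $\omega\,dx$ on $\Omega$ belongs to $\mathcal P_\infty$. For $C^1$ functions the inequality follows from Proposition 3.2 and Theorem 1.1, and for Lipschitz functions by extension and mollification. Its failure for $p>p_\infty$ follows from (1.3) with $n=\infty$. ∎

**Remark 5.1.** Inequality (1.1) also holds, with the same constant $K_{n,p}$, on a closed connected Riemannian manifold of dimension $n\ge2$ with nonnegative Ricci curvature. Given a smooth $u$ with zero mean, Klartag's needle decomposition [12] disintegrates the volume into measures on minimizing geodesics. On almost every one of them $u$ has zero mean, and the measure is a Dirac mass or has a density $\psi$ with $\psi^{1/(n-1)}$ concave. Applying Proposition 3.2 on each geodesic and integrating the $p$-th powers gives the claim.
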